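\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Boundedness of pushforwards under the Chevalley map]
{A counting proof of the boundedness of pushforwards under the Chevalley map of $\gl_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-Archimedean local field, for example $\F_\ell((t))$, and let $p$ send a matrix in $\gl_n(F)$ to its characteristic polynomial. By an elementary count of matrices over finite rings, we show that $p$ takes smooth compactly supported measures to measures with bounded density.

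This gives a short proof of the theorem of Aizenbud, Avni, Gourevitch, Kazhdan and Sayag that these densities lie in $L^q$ for all $q<\infty$, from which they derive the local integrability of cuspidal characters of $\GL_n(\F_\ell((t)))$. It also settles the conjectured case $q=\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Fix $n\ge1$ and a non-Archimedean local field $F$, with ring of integers $O$, uniformizer $t$ and residue field of size $\ell$. The case of interest is $F=\F_\ell((t))$. Put $\g=\gl_n(F)$. Let $\fc\cong F^n$ be the space of monic polynomials of degree $n$ over $F$, with a Haar measure $\mu_\fc$. The Chevalley map is
$$
p:\g\to\fc,\qquad p(A)=\det(xI-A).
$$

\begin{introtheorem}[\S\ref{sec:main}]\label{thm:main}
If $\mu$ is a smooth compactly supported measure on $\g$, then $p_*(\mu)$ has a bounded, compactly supported density with respect to $\mu_\fc$. In particular,
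$$
\frac{p_*(\mu)}{\mu_\fc}\in L^q(\fc)\qquad\text{for all }1\le q\le\infty .
$$
\end{introtheorem}

For $F=\F_\ell((t))$ and $q<\infty$, the last assertion is the main theorem of \cite{AAGKS}. We obtain Theorem~\ref{thm:main} from the following statement about finite rings.

\begin{introtheorem}[\S\ref{sec:count}]\label{thm:count}
Let $m\ge1$ and $R=O/t^mO$. For every monic $f\in R[x]$ of degree $n$,
$$
\#\{A\in\gl_n(R)\mid \det(xI-A)=f\}\le\Big(1+\frac n{\ell-1}\Big)^{n-1}|R|^{n^2-n}.
$$
\end{introtheorem}

The proofs of these two theorems are self-contained. As in \cite{AAGKS}, combining Theorem~\ref{thm:main} with the work \cite{AGKS-HC} on characters gives the next statement. We quote that work and do not simplify it.

\begin{introcorollary}[\S\ref{sec:main}]\label{cor:char}
The character of every irreducible cuspidal smooth complex representation of $\GL_n(\F_\ell((t)))$ is given by a locally integrable function.
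\end{introcorollary}

\subsection{Background}

In characteristic zero, Theorem~\ref{thm:main} is essentially Harish-Chandra's bound on orbital integrals \cite[Theorem 13]{HC}. In positive characteristic it was conjectured by Aizenbud, Gourevitch, Kazhdan and Sayag \cite[\S1.3.1]{AGKS-jets}, who proved it for $\operatorname{char}(F)>n/2$. A bound on orbital integrals in all characteristics had been stated by Lemaire \cite{Lem}; see \cite[\S1.3.3]{AGKS-jets} for a discussion of a gap in his argument.

The $L^q$ bound for finite $q$ was proved in all characteristics in \cite{AAGKS}. That proof uses Minkowski's inequality to reduce to the integrability of negative powers of a partial Jacobian of $p$. It then computes this Jacobian, resolves its zero divisor by a vector bundle over a flag variety, and computes the Jacobian of the resolution. The sequel \cite{AAGKS-U} treats unitary groups in odd characteristic, again for finite $q$.

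For $m=1$, the number in Theorem~\ref{thm:count} was found exactly by Gerstenhaber and Reiner \cite{Ger,Rei}.

\subsection{Idea of the proof}

Theorem~\ref{thm:count} bounds the average density over every ball by one constant, and Theorem~\ref{thm:main} follows at once. The count has three steps.

\textbf{Step 1: Gaussian elimination.}
We conjugate a matrix into Hessenberg form, with subdiagonal entries $b_1,\dots,b_{n-1}$ that are powers of $t$. The entry $b_k$ arises as the greatest common divisor of $k$ entries of a row, so it stands for at most $|b_kR|^k$ vectors.

\textbf{Step 2: The last column.}
Given $f$ and the other columns of a Hessenberg matrix, the last column has at most $\prod_k(|R|/|b_kR|)^k$ possible values. The denominators cancel the factors from Step 1.

\textbf{Step 3: The other columns.}
A priori each $b_k$ has $m+1$ possible values. However, by the Cayley--Hamilton theorem, $b_k$ divides the value of a monic polynomial at the $k$-th diagonal entry. On average this leaves at most $1+\frac n{\ell-1}$ values.

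\smallskip
Two ideas are taken from \cite{AAGKS}: to use the affine dependence of $p$ on the last column, and to work with Hessenberg matrices, which are the fibers of the vector bundle used there. The cancellation between Steps 1 and 2 is the counting counterpart of the comparison of exponents in \cite[\S5]{AAGKS}, but it needs no resolution and no Jacobians. Step 3 has no counterpart there. It removes the need for an $L^q$ criterion and gives the case $q=\infty$.

Step 1 follows the pattern of the tridiagonal models of random matrix theory \cite{Tro,DE}; for Hessenberg reduction over local fields see \cite{CRV}. The expansion used in Step 2 is classical (see \cite[\S2.2]{Coh}), and so are estimates for polynomial congruences like the one used in Step 3 (see \cite{Ste}).

\subsection{Outlook}

The constant in Theorem~\ref{thm:count} tends to $1$ as $\ell\to\infty$, and this has a geometric consequence. The scheme of $(m-1)$-jets of the nilpotent cone of $\gl_n$ over $\F_\ell$ is cut out by $mn$ equations in $mn^2$ variables, so its geometric components have dimension at least $d=m(n^2-n)$. By Theorem~\ref{thm:count}, it has at most $(1+o(1))\ell^{ed}$ points over $\F_{\ell^e}$ as $e\to\infty$. By the Lang--Weil estimate \cite{LW}, it is therefore geometrically irreducible of dimension $d$. For general positive characteristic this is listed as unknown in \cite[\S1.3.2]{AGKS-jets}.

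We do not know whether a similar count works for the other classical Lie algebras.

\subsection{Structure of the paper}

Notation is collected in \S\ref{sec:conv}. Step 1 occupies \S\ref{sec:hess}. Steps 2 and 3 are in \S\ref{sec:count}, which ends with the proof of Theorem~\ref{thm:count}. Theorem~\ref{thm:main} and Corollary~\ref{cor:char} are proved in \S\ref{sec:main}.

\section{Conventions}\label{sec:conv}

\begin{itemize}
\item A smooth measure on $\g$ is a Haar measure multiplied by a locally constant function.
\item $\val$ is the valuation on an algebraic closure $\bar F$ of $F$, with $\val(t)=1$.
\item $c:=1+\frac n{\ell-1}$.
\item In \S\S\ref{sec:hess}--\ref{sec:count} we fix $R=O/t^mO$ and a monic $f\in R[x]$ of degree $n$. We write $p(A)=\det(xI-A)$ also for square matrices over $R$, and $|X|$ for the size of a finite set $X$.
\item $T:=\{1,t,\dots,t^m\}\subset R$. Note that $t^m=0$, and that every ideal of $R$ has exactly one generator in $T$.
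\item For $A\in\gl_n(R)$ and $1\le k\le n-1$ we put $b_k=b_k(A):=A_{k+1,k}$. Row $k+1$ of $A$ is called \emph{reduced} if its first $k-1$ entries are zero and $b_k\in T$.
\item $\cH$ is the set of $A\in\gl_n(R)$ with $p(A)=f$ whose rows $2,\dots,n$ are all reduced. Its elements are Hessenberg matrices, that is, they vanish below the subdiagonal.
\item $A^{(k)}$ is the upper left $k\times k$ corner of $A$.
\end{itemize}

\section{Reduction to Hessenberg matrices}\label{sec:hess}

We first replace the count in Theorem~\ref{thm:count} by a weighted count of $\cH$.

\begin{proposition}\label{prop:hess}
We have
$$
\#\{A\in\gl_n(R)\mid p(A)=f\}\le\sum_{A\in\cH}\ \prod_{k=1}^{n-1}|b_kR|^k .
$$
\end{proposition}

\begin{proof}
We reduce one row at a time, from the bottom up. For $1\le k\le n$ put
$$
S_k:=\sum_A\ \prod_{j=k}^{n-1}|b_jR|^j ,
$$
where $A$ runs over the matrices with $p(A)=f$ whose rows $k+1,\dots,n$ are reduced. The assertion is $S_n\le S_1$, so it suffices to prove $S_{k+1}\le S_k$ for $1\le k\le n-1$.

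For a row vector $r\in R^k$, let $S(r)$ be the part of the sum $S_{k+1}$ that comes from matrices whose row $k+1$ begins with $r$. Let $b\in T$ generate the ideal spanned by the entries of $r$. One of these entries is a unit times $b$ and divides the others, so $r=(0,\dots,0,b)g$ for some $g\in\GL_k(R)$.

Let $\gamma=\diag(g,I_{n-k})$. The bijection $A\mapsto\gamma A\gamma^{-1}$ preserves $p$. In each of the rows $k+1,\dots,n$ it multiplies the vector of the first $k$ entries by $g^{-1}$ and keeps the other entries. Thus it turns $r$ into $(0,\dots,0,b)$. It does not change reduced rows among $k+2,\dots,n$, since they begin with $k$ zeros. Hence $S(r)=S(0,\dots,0,b)$.

All the vectors $r$ that give the same $b$ have their entries in $bR$. Therefore
\[
S_{k+1}=\sum_{r\in R^k}S(r)\le\sum_{b\in T}|bR|^k\,S(0,\dots,0,b)=S_k.\qedhere
\]
\end{proof}

\section{Counting Hessenberg matrices}\label{sec:count}

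To prove Theorem~\ref{thm:count} we count the elements of $\cH$ column by column. Let $Y$ be the set of $n\times(n-1)$ matrices obtained from elements of $\cH$ by deleting the last column. The entries $b_1,\dots,b_{n-1}$ survive this deletion.

\begin{lemma}\label{lem:last}
Each element of $Y$ comes from at most $\prod_{k=1}^{n-1}\big(|R|/|b_kR|\big)^k$ elements of $\cH$.
\end{lemma}

\begin{proof}
Let $A\in\cH$, and put $P_0=1$ and $P_k=p(A^{(k)})$. Removing row $i$ and column $n$ from $xI-A$ leaves a block triangular matrix. Its diagonal blocks are $xI-A^{(i-1)}$ and a triangular matrix with diagonal $-b_i,\dots,-b_{n-1}$. So expansion along the last column gives
$$
f=xP_{n-1}-\sum_{i=1}^nA_{i,n}\,b_i\cdots b_{n-1}\,P_{i-1}.
$$
The polynomials $P_0,\dots,P_{n-1}$ do not involve the last column. They are monic of distinct degrees, hence linearly independent over $R$. So the image of $A$ in $Y$ determines each product $A_{i,n}b_i\cdots b_{n-1}$.

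The nonempty fibers of multiplication by $b_k$ on $R$ have size $|R|/|b_kR|$. This leaves at most $\prod_{k=i}^{n-1}|R|/|b_kR|$ values for $A_{i,n}$. Now take the product over $i$.
\end{proof}

To bound $|Y|$ we use an estimate in one variable.

\begin{lemma}\label{lem:one}
Let $\varphi\in R[x]$ be monic of degree $n$. There are at most $c|R|$ pairs $(a,b)\in R\times T$ with $\varphi(a)\in bR$.
\end{lemma}

\begin{proof}
Lift $\varphi$ to a monic polynomial $\tilde\varphi\in O[x]$, with roots $\alpha_1,\dots,\alpha_n\in\bar F$. Let $da$ be the Haar probability measure on $O$. The number of pairs, divided by $|R|$, is
$$
\int_O\big(1+\min(m,\val\tilde\varphi(a))\big)\,da\le1+\sum_{i=1}^n\int_O\val(a-\alpha_i)\,da .
$$
For an integer $j\ge0$, any two points of $\{a\in O\mid\val(a-\alpha_i)>j\}$ are congruent modulo $t^{j+1}$, so this set has measure at most $\ell^{-j-1}$. Hence each integral on the right is at most $\sum_{j\ge0}\ell^{-j-1}=\frac1{\ell-1}$.
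\end{proof}

\begin{lemma}\label{lem:other}
$|Y|\le\prod_{k=1}^{n-1}\big(c|R|^k\big)$.
\end{lemma}

\begin{proof}
Let $A\in\cH$ and $1\le k\le n-1$. By the Cayley--Hamilton theorem, $f(A)=0$. Modulo $b_k$, the matrix $A$ is block triangular with first diagonal block $A^{(k)}$. Hence
$$
f(A^{(k)})_{k,k}\in b_kR .
$$
The $(k,k)$ entry of $(A^{(k)})^d$ is monic of degree $d$ as a polynomial in $A_{k,k}$. So the left-hand side is a monic polynomial of degree $n$ in $A_{k,k}$, whose coefficients are determined by the other entries of $A^{(k)}$.

Now choose the columns $k=1,\dots,n-1$ in order. In column $k$ there are at most $|R|^{k-1}$ choices for the entries above the diagonal. After that, Lemma~\ref{lem:one} leaves at most $c|R|$ choices for the pair $(A_{k,k},b_k)$. The rest of the column is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Applying Proposition~\ref{prop:hess}, Lemma~\ref{lem:last} and Lemma~\ref{lem:other} in turn, we get
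\[
\#\{A\mid p(A)=f\}\le\sum_{A\in\cH}\ \prod_{k=1}^{n-1}|b_kR|^k
\le|Y|\prod_{k=1}^{n-1}|R|^k\le c^{n-1}|R|^{n^2-n}.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:main}

It remains to pass from counting to measures.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize $\mu_\fc$ so that $O^n\subset\fc$ has measure $1$, and let $\mu_0$ be the Haar probability measure of $\gl_n(O)$. Then $p_*(\mu_0)$ is supported on $O^n$. A coset $B$ of $t^mO^n$ in $O^n$ corresponds to a monic polynomial of degree $n$ over $R=O/t^mO$. So Theorem~\ref{thm:count} gives
$$
p_*(\mu_0)(B)\le\frac{c^{n-1}|R|^{n^2-n}}{|R|^{n^2}}=c^{n-1}\mu_\fc(B).
$$
Every open subset of $O^n$ is a countable disjoint union of such cosets, with varying $m$, and $\mu_\fc$ is outer regular. Hence $p_*(\mu_0)\le c^{n-1}\mu_\fc$ on all Borel sets.

Now let $\mu$ be any smooth compactly supported measure on $\g$. Its support lies in $z\,\gl_n(O)$ for some $z\in F^\times$, so $|\mu|$ is at most a constant times the image of $\mu_0$ under $A\mapsto zA$. We have $p(zA)=Lp(A)$, where $L=\diag(z,z^2,\dots,z^n)$ acts on the coefficients. Thus $|p_*(\mu)|$ is at most a constant times the Haar measure $L_*(\mu_\fc)$, and so $p_*(\mu)$ has a bounded density. This density is supported on the compact set $p(\operatorname{supp}\mu)$, so it lies in every $L^q(\fc)$.
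\end{proof}

For the application to characters, let $F=\F_\ell((t))$, $G=\GL_n(F)$ and $C=p(G)\cong F^{n-1}\times F^\times$. Fix Haar measures $\mu_G$ and $\mu_C$ on these two groups. We quote the following unconditional result.

\begin{theorem}[{\cite[\S1.5]{AGKS-HC}}]\label{thm:quoted}
Let $\chi$ be the character of an irreducible cuspidal representation of $G$, and let $U\subset G$ be open and compact. There are $\varepsilon>0$ and non-negative functions $u\in L^{1+\varepsilon}(C)$ and $h\in C_c^\infty(G)$ such that, with $w:=u\cdot\frac{p_*(h\mu_G)}{\mu_C}$,
$$
|\langle\chi,\psi\mu_G\rangle|\le\int_U(w\circ p)\,|\psi|\,\mu_G
\qquad\text{for all }\psi\in C_c^\infty(U).
$$
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
We follow the deduction in \cite{AGKS-HC}. The measures $h\mu_G$ and $1_U\mu_G$ are smooth and compactly supported on $\g$, and $\mu_C$ is comparable to $\mu_\fc$ on compact subsets of $C$. By Theorem~\ref{thm:main}, both pushforwards have bounded, compactly supported densities with respect to $\mu_C$. The first bound gives $w\in L^1(C)$, and then the second gives $w\circ p\in L^1(U)$. By Theorem~\ref{thm:quoted}, $\chi|_U$ is a measure dominated by the finite measure $(w\circ p)\mu_G$. By the Radon--Nikodym theorem it is given by an integrable function.
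\end{proof}

\end{document}
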